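\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\lone}{\ell^1(\Sigma)}
\newcommand{\kernel}{\mathfrak k}
\newcommand{\Hull}{\mathcal H}
\newcommand{\Kernel}{\mathcal K}
\newcommand{\Zeroes}{\mathcal Z}
\newcommand{\Ideal}{\mathcal I}
\newcommand{\Fourier}{\mathfrak F}
\newcommand{\orbit}[1]{\Z\cdot #1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral synthesis and freeness]{An elementary proof that spectral synthesis for $\ell^1(\Sigma)$ is equivalent to freeness}
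\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lone$ be the involutive Banach algebra crossed product of a compact Hausdorff dynamical system $\Sigma=(X,\sigma)$. De Jeu and Tomiyama introduced two notions of spectral synthesis for $\lone$, described the ideals that can be synthesised, and showed that either notion holds for all closed ideals if and only if $\sigma$ has no periodic points. We give a short self-contained proof of these results. Aperiodic points are handled by one Neumann series, and periodic points by one explicit absolutely convergent Fourier series. The theorems of Malliavin and Rudin for $\ell^1(\Z)$, on which the original proof rests, are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider the algebra $\ell^1(\Z)$ of absolutely convergent Fourier series. Malliavin \cite{M} discovered that spectral synthesis fails for it: a closed ideal need not be determined by its common zeroes. Rudin showed that a closed ideal need not even be self-adjoint \cite[Theorem~7.7.1]{Ru}.

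This algebra is the crossed product $\lone$ of the dynamical system $\Sigma=(X,\sigma)$ in which $X$ is a single point. For an arbitrary compact Hausdorff space $X$ and homeomorphism $\sigma$, de Jeu and Tomiyama \cite{DT} attached two zero sets to an ideal of $\lone$. One lies in $X$ and imitates the hull of an ideal of $C(X)$. The other lies in $X\times\T$ and imitates the hull of an ideal of $\ell^1(\Z)$. Their main result \cite[Theorems~3.13 and~4.19]{DT} says that, in either model, all closed ideals can be recovered from their zero sets if and only if $\Sigma$ is free, and it lists several further equivalent properties. We reprove it in full as Theorems~\ref{t:main_one} and~\ref{t:main_two}. We also reprove their descriptions of the recoverable ideals of an arbitrary system \cite[Theorems~3.6 and~4.16]{DT}, as Theorems~\ref{t:ideals_one} and~\ref{t:ideals_two}.

The argument is simpler than the earlier ones in three places.

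For free systems, \cite{DT} removes coefficients by averaging over unimodular functions. These are constructed by induction in \cite[Proposition~2.4]{DST}, and the averages are then composed along a finite cover of $X$. Roland \cite{Ro}, who treats actions of countable groups, combines such averages with the minimality of the norm of $C(X)$; see also \cite{BK} for more general Banach algebra crossed products. We use instead the single identity $uav=u(1+b)$, with $u,v\in C(X)$ and $\|b\|<1$. Cutting down by functions with disjoint translates is a standard device for $C^*$-crossed products, and inverting $1+b$ goes back to Wiener's local proof of his $1/f$ theorem.

For systems with a periodic point, \cite{DT} quotes \cite[Theorem~4.4]{DST}. That theorem, like its extension in \cite{Ro}, takes the existence of a non-self-adjoint closed ideal in a group algebra as known. For $\Z$ this is the one-point case of the result to be proved, and it is the deepest part of it, so we prove it here. Our proof follows Malliavin's scheme, in Rudin's two-variable form: one needs a function whose exponentials have uniformly small Fourier coefficients, and then integrates by parts. The hard step is to find the function. Kahane \cite{Ka} chose it at random, Richards \cite{Ri} gave a simplified construction, and Varopoulos \cite{V} bypassed the step by transferring Schwartz's counterexample through tensor algebras. We write the function down, in \eqref{e:F}, and compute the relevant coefficients exactly, in \eqref{e:product}. There is no inductive choice of frequencies, no error term, and no transfer from another group. Two older ideas enter, which we attribute from memory. Summing functions of independent coordinates, so that the coefficients factor, is the idea of Richards (see also \cite[Chapter~VIII]{Kz}). Applying Malliavin's scheme on a Cantor set goes back to Kahane and Katznelson \cite{KK}. Our contribution to this part is only the choice of digits and weights that reduces it to a short calculation.

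Finally, the second model is analysed in \cite{DT} through three separate families of ideals, together with a theorem of Tomiyama on the ideals of the enveloping $C^*$-algebra. We use one family of representations, and observe that the transforms defining this model are the rows of their matrices. The second model then becomes an ordinary hull-kernel correspondence.

\smallskip

The remaining sections are arranged as follows.

Section~\ref{sec:preliminaries} introduces the algebra and the representations, and treats aperiodic points.

Section~\ref{sec:periodic} constructs a non-self-adjoint closed ideal from a periodic point.

Sections~\ref{sec:model_one} and~\ref{sec:model_two} deduce the theorems for the two models.

Only textbook functional analysis is assumed. No result of the papers discussed above is used in a proof.

\section{Preliminaries}\label{sec:preliminaries}

We fix a non-empty compact Hausdorff space $X$ and a homeomorphism $\sigma$ of $X$. The orbit of $x$ is denoted by $\orbit{x}$, a set $S$ is \emph{invariant} if $\sigma S=S$, and $\Sigma=(X,\sigma)$ is \emph{free} if no point is periodic. Recall that each closed ideal of $C(X)$ equals $\kernel(Y)=\{f\in C(X): f|_Y=0\}$ for a unique closed set $Y\subset X$.

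\subsection{The algebra $\lone$ and its ideals}

Put $\alpha(f)=f\circ\sigma^{-1}$ for $f\in C(X)$. The unital involutive Banach algebra $\lone$ consists of the series
\[
a=\sum_{n\in\Z}a_n\delta^n,\qquad a_n\in C(X),\qquad \|a\|=\sum_n\|a_n\|_\infty<\infty,
\]
with the rules $\delta f\delta^{-1}=\alpha(f)$, $f^*=\bar f$ and $\delta^*=\delta^{-1}$.

We use the terminology of \cite{DT}. Ideals are two-sided, and the empty intersection of ideals is $\lone$. A \emph{representation} is an involutive representation on a Hilbert space; it is automatically contractive. A \emph{primitive ideal} is the kernel of a topologically irreducible unital representation, and so is closed and self-adjoint. Write $E(a)=a_0$. An ideal $I$ is \emph{well behaved} if $E(I)\subset I$. Since $a_n=E(a\delta^{-n})$, such an ideal contains all coefficients of its elements.

For an ideal $I$ and an invariant set $S\subset X$, let
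\begin{align*}
\Hull(I)&=\{x\in X: a_n(x)=0\text{ for all }a\in I,\ n\in\Z\},\\
\Kernel(S)&=\{a\in\lone: a_n|_S=0\text{ for all }n\in\Z\}.
\end{align*}
The rules above show that $\Hull(I)$ is closed and invariant, and that $\Kernel(S)=\Kernel(\bar S)$ is a well behaved self-adjoint closed ideal. Urysohn's lemma gives $\Hull\Kernel(S)=\bar S$.

\subsection{One family of primitive ideals}

For $(x,\lambda)\in X\times\T$, define a representation $\rho_{x,\lambda}$ on $\ell^2(\orbit{x})$, with its standard basis $(e_y)$, by
\[
\rho_{x,\lambda}(f)e_y=f(y)e_y,\qquad \rho_{x,\lambda}(\delta)e_y=\lambda e_{\sigma y}.
\]
Let $R_{x,\lambda}$ be its kernel. The matrix entries are
\begin{equation}\label{e:entries}
\langle\rho_{x,\lambda}(a)e_z,e_y\rangle=\sum_{n:\ \sigma^nz=y}\lambda^na_n(y)\qquad(y,z\in\orbit{x}).
\end{equation}

\begin{lemma}\label{l:family}
Let $x\in X$ and $\lambda\in\T$.
\begin{enumerate}
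\item The ideal $R_{x,\lambda}$ is primitive.
\item If $x$ is aperiodic, then $R_{x,\lambda}=\Kernel(\orbit{x})$.
\item If $D$ is dense in $\T$, then $\bigcap_{\zeta\in D}R_{x,\zeta}=\Kernel(\orbit{x})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C(X)$ separates points, an operator commuting with all $\rho_{x,\lambda}(f)$ is diagonal. If it also commutes with $\rho_{x,\lambda}(\delta)$, it is scalar. This proves (1). In (2) and (3), the inclusions $\supset$ are clear from \eqref{e:entries}. For aperiodic $x$ each sum in \eqref{e:entries} has one term, which gives (2). If $a$ lies in the intersection in (3), then summing \eqref{e:entries} over $z$ shows that the Fourier series $\sum_n\zeta^na_n(y)$ vanishes on $D$, hence on $\T$. Thus all $a_n(y)$ are zero.
\end{proof}

In the notation of \cite{DT}, $R_{x,\lambda}$ is $P_x$ if $x$ is aperiodic. If $x$ has period $p$, then $R_{x,\lambda}$ is $P_{x,\lambda^p}$, as one sees in the basis $(\lambda^je_{\sigma^jx})_{0\le j<p}$, and $\Kernel(\orbit{x})$ is $Q_x$.

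\subsection{Ideals at an aperiodic point}

The next lemma is the source of all positive results on synthesis for free systems.

\begin{lemma}\label{l:local}
Let $I$ be an ideal of $\lone$, and let $x\notin\Hull(I)$ be aperiodic. Then $I$ contains a function $u\in C(X)$ with $u(x)=1$.
\end{lemma}

\begin{proof}
Some element of $I$ has a coefficient that is non-zero at $x$. Multiplying on the right by a power of $\delta$ and on the left by a function, we obtain $a\in I$ with $a_0=1$ near $x$. Take $N$ with $\sum_{|n|>N}\|a_n\|_\infty<1$. As $x$ is aperiodic, it has an open neighbourhood $V$ such that $a_0|_V=1$ and $V\cap\sigma^nV=\emptyset$ for $0<|n|\le N$. Choose continuous $u,v:X\to[0,1]$, vanishing outside $V$, with $u(x)=1$ and $uv=u$. Then $u\,\alpha^n(v)=0$ for $0<|n|\le N$, so that
\[
uav=u(1+b),\qquad\text{where }b=\sum_{|n|>N}a_n\alpha^n(v)\delta^n.
\]
Since $\|b\|<1$, we have $u=uav(1+b)^{-1}\in I$.
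\end{proof}

\begin{corollary}\label{c:aperiodic}
Let $I$ be a closed ideal of $\lone$, and let $Y$ be the closed set with $I\cap C(X)=\kernel(Y)$. Then $Y$ is invariant and $\Kernel(Y)\subset I$. If the aperiodic points of $Y$ are dense in $Y$, then $I=\Kernel(Y)$.
\end{corollary}

\begin{proof}
Conjugation by $\delta^{\pm1}$ preserves $I\cap C(X)$, so $Y$ is invariant. The spaces $\kernel(Y)\delta^n$ lie in $I$, hence so does their closed span $\Kernel(Y)$. By Lemma~\ref{l:local}, the closed set $\Hull(I)$ contains all aperiodic points of $Y$. If these are dense in $Y$, then $Y\subset\Hull(I)$, which means that $I\subset\Kernel(Y)$.
\end{proof}

\section{A non-self-adjoint closed ideal}\label{sec:periodic}

In this section we regard $\ell^1(\Z)$ as the algebra $A$ of functions $g=\sum_n\hat g(n)\chi_n$ on $\R/\Z$ with $\|g\|=\sum_n|\hat g(n)|<\infty$, where $\chi_n(\theta)=e^{2\pi in\theta}$. The involution is complex conjugation. Smooth functions belong to $A$, and replacing $g(\theta)$ by $g(m\theta)$, for an integer $m\ge1$, does not change the norm.

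Fix a smooth real function $h$ on $\R/\Z$ that equals $1$ on $[-\frac1{12},\frac1{12}]$ and $-1$ on $[\frac16,\frac56]$, and put
\begin{equation}\label{e:F}
F(\theta)=\sum_{k\ge1}c_k\,h(4^{k-1}\theta),\qquad c_k=\frac{i^k}{\lceil k/4\rceil^{2}}.
\end{equation}
The $c_k$ run through $\pm1/j^2$ and $\pm i/j^2$ for $j=1,2,\dots$. They are absolutely summable, so $F\in A$.

Let $\mu$ be the distribution on $\R/\Z$ of
\[
\theta=\sum_{k\ge1}d_k4^{-k},
\]
where the digits $d_k$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Modulo $1$, the number $4^{k-1}\theta$ differs from $d_k/4$ by at most $\sum_{m\ge2}4^{-m}=\frac1{12}$. Hence $h(4^{k-1}\theta)=(-1)^{d_k}$, and
\begin{equation}\label{e:digits}
F(\theta)=\sum_{k\ge1}(-1)^{d_k}c_k.
\end{equation}
For $g\in A$, define
\[
G_g(s,t)=\int g\,e^{i(s\re F+t\im F)}\,d\mu\qquad(s,t\in\R).
\]

\begin{lemma}\label{l:decay}
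The function $G_1$ is non-negative. Moreover, with $q=\cos\frac14<1$ and $r=\max(|s|,|t|)$,
\[
|G_g(s,t)|\le q^{\sqrt r-1}\,\|g\|\qquad(g\in A).
\]
\end{lemma}

\begin{proof}
Put $\varphi_k=s\re c_k+t\im c_k$. These numbers run through $\pm s/j^2$ and $\pm t/j^2$. By \eqref{e:digits}, independence and bounded convergence,
\begin{equation}\label{e:product}
\begin{split}
G_{\chi_n}(s,t)&=\prod_{k\ge1}\tfrac12\bigl(e^{i\varphi_k}+\cos(2\pi n4^{-k})\,e^{-i\varphi_k}\bigr)\\
&=\prod_{k\ge1}\bigl(\cos^2(\pi n4^{-k})\cos\varphi_k+i\sin^2(\pi n4^{-k})\sin\varphi_k\bigr).
\end{split}
\end{equation}
For $n=0$ this gives $G_1(s,t)=\prod_j\cos^2(s/j^2)\cos^2(t/j^2)\ge0$.

For any $n$, the $k$th factor is a convex combination of $\cos\varphi_k$ and $i\sin\varphi_k$. Its modulus is therefore at most $1$, and at most $q$ if $\frac14\le|\varphi_k|\le1$. Every positive integer $j$ in $[\sqrt r,2\sqrt r]$ supplies a factor of the latter kind, because $\frac14\le r/j^2\le1$. There are at least $\sqrt r-1$ such $j$. This proves the estimate for $g=\chi_n$, and summing the Fourier series proves it for all $g$.
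\end{proof}

\begin{theorem}\label{t:circle}
The closed ideal of $A$ generated by $F$ does not contain $\bar F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:decay},
\[
L(g)=\iint_{\R^2}(s+it)\,G_g(s,t)\,ds\,dt
\]
is a bounded linear functional on $A$. Differentiation under the integral sign gives $\partial_sG_g=iG_{g\re F}$ and $\partial_tG_g=iG_{g\im F}$. By the same lemma, $G_g$ and these derivatives decay faster than any power of $r$, so we may integrate by parts:
\begin{align*}
iL(Fg)&=\iint(s+it)\,(\partial_s+i\partial_t)G_g=-(1+i^2)\iint G_g=0,\\
iL(\bar F)&=\iint(s+it)\,(\partial_s-i\partial_t)G_1=-(1-i^2)\iint G_1\neq0.
\end{align*}
The last integral is positive because $G_1$ is continuous and non-negative, with $G_1(0,0)=1$. Thus $L$ vanishes on the closure of $FA$, but not at $\bar F$.
\end{proof}

\begin{remark}
This is Rudin's theorem for $\Z$. Since $F$ and $\bar F$ have the same zeroes, it contains Malliavin's theorem for $\Z$ as well. The reason for using three digits is visible in \eqref{e:product}: the phase of a character is odd in $d_k$, whereas $(-1)^{d_k}$ is even, so no character can cancel the oscillation coming from $F$.
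\end{remark}

\begin{corollary}\label{c:periodic}
If $\sigma^px=x$ for some $x\in X$ and $p\ge1$, then the closed ideal $I$ of $\lone$ generated by $b=\sum_l\hat F(l)\delta^{lp}$ is not self-adjoint.
\end{corollary}

\begin{proof}
Define a linear contraction $T:\lone\to A$ by $T(a)=\sum_la_{lp}(x)\chi_l$. Then
\[
T(a\delta^{lp}a')=\chi_l\,T(aa')\qquad(a,a'\in\lone,\ l\in\Z).
\]
Indeed, it suffices to take $a=f\delta^m$ and $a'=f'\delta^n$, and then the identity follows from $f'(\sigma^{-m-lp}x)=f'(\sigma^{-m}x)$. Consequently $T(aba')=F\,T(aa')$, so $T$ maps $I$ into the closure of $FA$. As $T(b^*)=\bar F$, Theorem~\ref{t:circle} shows that $b^*\notin I$.
\end{proof}

\section{Spectral synthesis: the $C(X)$-model}\label{sec:model_one}

In the first model, the hull and kernel operators are $\Hull$ and $\Kernel$. We begin with the ideals that they recover.

\begin{theorem}\label{t:ideals_one}
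For a closed ideal $I$ of $\lone$, these statements are equivalent:
\begin{enumerate}
\item $I$ is well behaved;
\item $E(I)=I\cap C(X)$;
\item $I=\{a\in\lone: a_n\in E(I)\text{ for all }n\}$;
\item $I=\Kernel\Hull(I)$;
\item the closed ideals $I'\subset I$ are exactly those with $\Hull(I')\supset\Hull(I)$;
\item $I$ is stable under the dual action $a\mapsto\sum_n\lambda^na_n\delta^n$ $(\lambda\in\T)$;
\item $I=\bigcap_{x\in S}\Kernel(\orbit{x})$ for some $S\subset X$.
\end{enumerate}
When they hold, one can take in \textup{(7)} any $S$ such that $\bigcup_{x\in S}\orbit{x}$ has closure $\Hull(I)$. Lemma~\ref{l:family} then expresses $I$ as an intersection of primitive ideals.
\end{theorem}

\begin{proof}
Assume (1), and let $Y$ be as in Corollary~\ref{c:aperiodic}. All coefficients of elements of $I$ lie in $I\cap C(X)=\kernel(Y)$, so $I\subset\Kernel(Y)\subset I$. Thus $I=\Kernel(Y)$, $E(I)=\kernel(Y)$ and $\Hull(I)=Y$, from which (2)--(7) and the last assertion can be read off.

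Conversely, each of (2), (3), (4) and (7) visibly gives $E(I)\subset I$. Taking $I'=\Kernel\Hull(I)$ in (5) gives (4). Finally, (6) implies (1), because $E(a)$ is the mean of $\sum_n\lambda^na_n\delta^n$ over $\lambda\in\T$.
\end{proof}

We come to the main theorem for this model.

\begin{theorem}\label{t:main_one}
These statements about $\lone$ are equivalent:
\begin{enumerate}
\item $\Hull$ is a bijection from the closed ideals onto the closed invariant subsets of $X$, with inverse $\Kernel$;
\item all closed ideals are well behaved;
\item all closed ideals are self-adjoint;
\item all primitive ideals are well behaved;
\item all closed ideals are intersections of well behaved primitive ideals;
\item all closed ideals are intersections of primitive ideals;
\item $\Sigma$ is free.
\end{enumerate}
When they hold, a closed ideal $I$ equals $\bigcap_{x\in S}R_{x,1}$ for every $S\subset X$ such that $\bigcup_{x\in S}\orbit{x}$ has closure $\Hull(I)$.
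\end{theorem}

\begin{proof}
Suppose that $\Sigma$ is free, and let $I$ be a closed ideal. By Corollary~\ref{c:aperiodic}, $I=\Kernel(Y)$ for a closed invariant set $Y$, which must be $\Hull(I)$. For $S$ as in the statement, for instance $S=Y$, Lemma~\ref{l:family} gives
\[
I=\Kernel(Y)=\bigcap_{x\in S}\Kernel(\orbit{x})=\bigcap_{x\in S}R_{x,1},
\]
an intersection of well behaved primitive ideals. This proves (1)--(6) and the last assertion.

Suppose instead that $\sigma^px=x$ for some $x$ and $p\ge1$. Then (3) fails by Corollary~\ref{c:periodic}. So do (1), (2), (5) and (6), since primitive ideals and the ideals $\Kernel(Y)$ are self-adjoint, and every well behaved closed ideal is of the form $\Kernel(Y)$. Lastly, (4) fails because $R_{x,1}$ contains $1-\delta^p$, but not $E(1-\delta^p)=1$.
\end{proof}

\section{Spectral synthesis: the $\ell^1(\Z)$-model}\label{sec:model_two}

The second model of \cite{DT} is built on the transform
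\[
\Fourier(a)(x,\lambda)=\sum_n\lambda^na_n(x)\qquad(x\in X,\ \lambda\in\T).
\]
For an ideal $I$, and for a set $S\subset X\times\T$ invariant under $\sigma\times\mathrm{id}$, let
\begin{align*}
\Zeroes(I)&=\{(x,\lambda)\in X\times\T:\Fourier(a)(x,\lambda)=0\text{ for all }a\in I\},\\
\Ideal(S)&=\{a\in\lone:\Fourier(af)|_S=0\text{ for all }f\in C(X)\}.
\end{align*}
These turn out to be the hull and kernel operators of the family $(R_{x,\lambda})$.

\begin{lemma}\label{l:rows}
For $I$ and $S$ as above,
\[
\Ideal(S)=\bigcap_{(x,\lambda)\in S}R_{x,\lambda},\qquad \Zeroes(I)=\{(x,\lambda): I\subset R_{x,\lambda}\}.
\]
In particular, the closed set $\Zeroes(I)$ is invariant, and $\Ideal\Zeroes(I)$ is the intersection of those $R_{x,\lambda}$ that contain $I$.
\end{lemma}

\begin{proof}
For $y\in\orbit{x}$, formula \eqref{e:entries} gives
\[
\Fourier(af)(y,\lambda)=\sum_n\lambda^na_n(y)f(\sigma^{-n}y)=\sum_{z\in\orbit{x}}\langle\rho_{x,\lambda}(a)e_z,e_y\rangle\,f(z).
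\]
This is the integral of $f$ against a discrete measure of finite variation, whose masses are the entries in row $y$ of $\rho_{x,\lambda}(a)$. It vanishes for all $f\in C(X)$ exactly when that row is zero. The first formula follows. As $I\cdot C(X)=I$, we also see that $(x,\lambda)\in\Zeroes(I)$ exactly when row $x$ of $\rho_{x,\lambda}(a)$ is zero for all $a\in I$. On replacing $a$ by $\delta^ka$ $(k\in\Z)$, this is equivalent to the vanishing of all rows.
\end{proof}

The next proposition serves only to describe the recoverable ideals of an arbitrary system; Theorem~\ref{t:main_two} does not depend on it. The proof is the usual ergodicity argument from Mackey's theory.

\begin{proposition}\label{p:kernels}
The kernel of every representation $\pi$ of $\lone$ is an intersection of ideals $R_{x,\lambda}$.
\end{proposition}

\begin{proof}
The irreducible representations of the $C^*$-algebra $\overline{\pi(\lone)}$ separate its points, so we may assume that $\pi$ is irreducible and unital. Let $I$ be its kernel, and let $Y$ be as in Corollary~\ref{c:aperiodic}. If the aperiodic points of $Y$ are dense in $Y$, then $I=\Kernel(Y)=\bigcap_{x\in Y}\bigcap_{\lambda\in\T}R_{x,\lambda}$, as required.

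Otherwise, a non-empty open subset of $Y$ consists of periodic points. By the spectral theorem for $\pi(C(X))\cong C(Y)$, there is a unique regular projection-valued measure $P$ on $Y$ with $\pi(f)=\int f\,dP$, and it is non-zero on non-empty open sets. Hence there is a least $p\ge1$ for which the closed invariant set $Y_p=\{y\in Y:\sigma^py=y\}$ has $P(Y_p)\ne0$. Uniqueness gives $\pi(\delta)P(B)\pi(\delta)^*=P(\sigma B)$ for Borel sets $B$. So $P(Y_p)$ commutes with $\pi(\lone)$, whence $P(Y_p)=1$ and $Y=Y_p$.

Now $\pi(\alpha^pf)=\pi(f)$ for all $f\in C(X)$. Therefore $\pi(\delta^p)$ and all operators $\pi(f+\alpha f+\dots+\alpha^{p-1}f)$ commute with $\pi(\lone)$, and are scalar. In particular, each function $f+\dots+\alpha^{p-1}f$ is constant on $Y$. Since $f$ can be chosen to be $1$ on one finite orbit and $0$ on another, $Y$ is a single orbit $\orbit{x}$. It has $p$ points by the minimality of $p$. Write $\pi(\delta^p)=\lambda^p$ with $\lambda\in\T$, and take a unit vector $\xi$ in the range of $P(\{x\})$. Then $e_{\sigma^jx}\mapsto\lambda^{-j}\pi(\delta^j)\xi$ is a well defined isometry intertwining $\rho_{x,\lambda}$ with $\pi$. It is onto by irreducibility, so $I=R_{x,\lambda}$.
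\end{proof}

\begin{theorem}\label{t:ideals_two}
For an ideal $I$ of $\lone$, these statements are equivalent:
\begin{enumerate}
\item $I=\Ideal\Zeroes(I)$;
\item $I$ is an intersection of ideals $R_{x,\lambda}$;
\item some representation of $\lone$ has kernel $I$;
\item the ideals $I'\subset I$ are exactly those with $\Zeroes(I')\supset\Zeroes(I)$.
\end{enumerate}
When they hold, $I=\bigcap_{(x,\lambda)\in\Zeroes(I)}R_{x,\lambda}$, and $I$ is closed and self-adjoint.
\end{theorem}

\begin{proof}
Lemma~\ref{l:rows} gives the equivalence of (1) and (2), and the last assertion. A Hilbert direct sum shows that (2) implies (3), and Proposition~\ref{p:kernels} is the converse. If (1) holds and $\Zeroes(I')\supset\Zeroes(I)$, then $I'\subset\Ideal\Zeroes(I')\subset\Ideal\Zeroes(I)=I$, which proves (4). Conversely, $I'=\Ideal\Zeroes(I)$ contains $I$ and has the same zero set, by Lemma~\ref{l:rows}, so (4) implies (1).
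\end{proof}

We finish with the main theorem for the second model.

\begin{theorem}\label{t:main_two}
These statements about $\lone$ are equivalent:
\begin{enumerate}
\item $\Zeroes$ is a bijection from the closed ideals onto $\{\Zeroes(I): I\text{ a closed ideal}\}$, with inverse $\Ideal$;
\item all closed ideals are kernels of representations;
\item all closed ideals are self-adjoint;
\item all closed ideals are intersections of primitive ideals;
\item $\Sigma$ is free.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:rows}, statement (1) says that every closed ideal is an intersection of ideals $R_{x,\lambda}$. Hence (5) implies (1), by Theorem~\ref{t:main_one}. Direct sums show that (1) implies (2), and (2) clearly implies (3). By Theorem~\ref{t:main_one} again, (3), (4) and (5) are equivalent.
\end{proof}

\end{document}
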